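\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Qbar}{{\bar\QQ}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dlog}{d\log}
\newcommand{\Ad}{\operatorname{Ad}}
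\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Varieties with two marked divisors]
{Unit critical values and Shafarevich finiteness for varieties with two marked divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subset\PP^N$ be a smooth variety over a number field $K$, and let $X_0$ and $X_\infty$ be smooth transversal hyperplane sections. We fix the Hilbert polynomial of $Y$ and consider all triples $(Y,X_0,X_\infty)$ with good reduction outside a finite set of places. We prove that if the vanishing homology is nonzero, then up to scaling there are only finitely many possibilities for the critical values of the pencil spanned by $X_0$ and $X_\infty$. Nothing is assumed about the singular members of the pencil or their reductions. We deduce that if $\omega_Y(1)$ is globally generated, then the triples lie in finitely many isomorphism classes outside an explicit geometric locus. This proves the Lang--Vojta non-density conjecture for the moduli of such triples, in every dimension and with $Y$ varying. We also obtain a finiteness theorem for polynomials in several variables with given discriminants.
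\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K\subset\CC$ is a number field, $S$ is a finite set of places containing the infinite ones, and $R_S$ is the ring of $S$-integers. The model for our results is the following theorem, conjectured by Shafarevich.

\begin{theorem}[Faltings~\cite{Fa}]
For each $g\ge2$, the curves of genus $g$ over $K$ with good reduction outside $S$ form finitely many isomorphism classes.
\end{theorem}

Moduli spaces of higher dimensional varieties, and of varieties with a normal crossing divisor, have strong hyperbolicity properties; see for example~\cite{WW}. The Lang--Vojta conjecture therefore predicts that they have only finitely many $S$-integral points outside a proper closed subset that does not depend on $K$ or $S$. This has been known only for rather special classes of varieties; see Section~\ref{sec:earlier}. We prove it for arbitrary smooth projective varieties carrying two suitably positive divisors.

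\begin{definition}
A \emph{marked variety} is a triple $(Y,X_0,X_\infty)$, where $Y\subset\PP^N$ is a smooth geometrically connected closed subvariety of dimension $n\ge1$, and $X_0$ and $X_\infty$ are smooth hyperplane sections meeting transversally. We choose coordinates so that they are cut out by $x_0$ and $x_1$, respectively, and we put
\[
 B=X_0\cap X_\infty,\qquad U=Y\setminus(X_0\cup X_\infty),\qquad \f=x_0/x_1 .
\]
An \emph{isomorphism} of marked varieties is an isomorphism of the underlying varieties that respects each of the two divisors. The \emph{vanishing homology} is
\[
 V=\ker\bigl(H_{n-1}(X_0(\CC),\QQ)\to H_{n-1}(Y(\CC),\QQ)\bigr).
\]
\end{definition}

\begin{definition}
A marked variety over $K$ has \emph{good reduction outside $S$} if the coordinates can be chosen so that the closure of $Y$ in $\PP^N_{R_S}$, and its intersections with $\{x_0=0\}$, $\{x_1=0\}$ and $\{x_0=x_1=0\}$, are smooth over $R_S$ of relative dimensions $n$, $n-1$, $n-1$ and $n-2$. We write $\Gcal_{N,P}(K,S)$ for the set of such marked varieties in $\PP^N$ with Hilbert polynomial $P$.
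\end{definition}

The function $\f$ is a unit on $U$, determined by the triple up to a constant factor. It has finitely many critical points on $U$. These are the singular points of the members $X_t=Y\cap\{x_0=tx_1\}$ of the pencil. We call the values of $\f$ at these points the \emph{critical values} of the marked variety. Recall that a critical point is \emph{simple} if it is of type $A$, $D$ or $E$.

\begin{theorem}\label{thm:main}
Fix $K$, $S$, $N$ and $P$.
\begin{itemize}
\item[\textup{(a)}] Up to multiplication by elements of $\Kbar^*$, only finitely many sets occur as the set of critical values of a member of $\Gcal_{N,P}(K,S)$ with $V\ne0$.
\item[\textup{(b)}] The members of $\Gcal_{N,P}(K,S)$ for which $\omega_Y(1)$ is globally generated and all critical points of $\f$ in $U(\Kbar)$ are simple form finitely many $K$-isomorphism classes.
\end{itemize}
\end{theorem}
\begin{proof}
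Part (a) is proved in Section~\ref{sec:values} and part (b) in Section~\ref{sec:rigid}.
\end{proof}

The hypotheses in (b) concern only the generic fiber. Modulo primes outside $S$, critical points and critical values may collide in any way. For given $Y$, two general hyperplanes span a Lefschetz pencil. So the triples having a non-simple critical point lie in a proper closed subset of each component of the parameter space, and (b) is the finiteness statement predicted by Lang and Vojta, with an explicit exceptional set. We do not prove finiteness inside that set. As we explain in Section~\ref{sec:general}, doing so would imply open cases of the Shafarevich conjecture for hypersurfaces.

If the divisors have higher degree, then no condition on $Y$ is needed.

\begin{corollary}\label{cor:ab}
Fix $K$, $S$, $N$, a polynomial $P$ of degree $n\ge1$, and positive integers $a,b$ with $a+b\ge n+2$. Consider the smooth closed $R_S$-subschemes of $\PP^N_{R_S}$ with geometrically connected fibers and Hilbert polynomial $P$, together with forms $F$ and $G$ of degrees $a$ and $b$ that cut out divisors which are smooth and transversal over $R_S$. Up to scaling, there are finitely many possibilities for the set of critical values of $F^b/G^a$ on the complement of these divisors in the generic fiber. The generic fibers for which all of the critical points are simple, together with their two divisors, form finitely many $K$-isomorphism classes.
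\end{corollary}

The next corollary extends to several variables the finiteness of polynomials with given discriminant~\cite{BM,Gy}.

\begin{corollary}\label{cor:poly}
Fix $K$, $S$, $n\ge1$ and $d\ge3$. Consider the polynomials $f\in R_S[y_1,\dots,y_n]$ of degree $d$ whose homogenization and whose leading form both define smooth hypersurfaces over $R_S$. Up to scaling, there are finitely many possibilities for the set of critical values of $f$. Those $f$ having only simple critical points form finitely many classes under affine changes of variables and multiplication by constants over $\Kbar$.
\end{corollary}

\begin{remark}
Good reduction makes the critical values $S$-units. Their differences need not be units, and they generate fields with uncontrolled ramification, so the unit equation does not apply. Our substitute is the homology of $U$ twisted by a generic power of $\f$. When the critical values acquire different orders of magnitude along a boundary divisor of a family, this homology decomposes near the divisor (Section~\ref{sec:local}). The main step is to show that the decomposition never extends over an algebraic family, however special the family may be (Section~\ref{sec:global}). It follows that the boundary divisor splits into many components in suitable \'etale covers, and then the Subspace Theorem keeps integral points away from it (Section~\ref{sec:subspace}).
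\end{remark}

\section{Earlier work}\label{sec:earlier}

For $Y=\PP^1$, Theorem~\ref{thm:main} reduces to the theorem of Birch and Merriman~\cite{BM} on binary forms. Szpiro and Tucker~\cite{ST} and Szpiro and West~\cite{SW} prove finiteness theorems for rational functions on $\PP^1$. They assume that the critical values remain distinct modulo every prime outside $S$, which allows them to use the unit equation. We make no assumption of this kind.

In higher dimension, Faltings's theorem on abelian varieties gives Shafarevich finiteness for varieties whose cohomology is controlled by an abelian variety. Examples are polarized K3 surfaces~\cite{An} and complete intersections of Hodge level at most one~\cite{JL}. Javanpeykar and Loughran~\cite{JL} conjecture finiteness for all smooth hypersurfaces, and deduce it from the Lang--Vojta conjecture.

Lawrence and Venkatesh~\cite{LV} use $p$-adic period maps to prove non-density for hypersurfaces of large degree and dimension over $\QQ$. Lawrence and Sawin~\cite{LS} prove finiteness for ample hypersurfaces in abelian varieties of dimension at least four. Kr\"amer and Maculan~\cite{KM1,KM2} treat large classes of irregular varieties. These are the closest results to ours, and we take from~\cite{LS} the idea of twisting by a generic local system of rank one. Those proofs require a large monodromy group. Ours needs only that one local monodromy has infinitely many conjugates, and this is why $Y$ can be arbitrary. For general families with quasi-finite period map, Ellenberg, Lawrence and Venkatesh~\cite{ELV} show that the number of integral points of bounded height grows more slowly than any power of the bound.

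The use of \'etale covers together with the Subspace Theorem comes from the proof of Siegel's theorem by Corvaja and Zannier~\cite{CZ}. Proposition~\ref{prop:subspace} is a variant of their method as developed by Levin, Autissier, and Ru and Vojta~\cite{Le,Au,RV}; see~\cite{MR,AM} for other uses of covers in this setting. The dependence of twisted cohomology on the exponent is the subject of the algebraic Mellin transform of Loeser and Sabbah~\cite{LoS}. Lemma~\ref{lem:lefschetz} is a global form of the connectedness of Dynkin diagrams, due for singularities to Gabrielov, Lazzeri and L\^e; see~\cite{AGV}.

\section{Twisted homology decomposes near a degeneration}\label{sec:local}

In this section and the next we work over $\CC$. The function $\f$ extends to a map $Y\setminus B\to\PP^1$ with affine fibers $F_t=X_t\setminus B$. Blowing up $B$ makes this map proper and adds the divisor $B\times\PP^1$, which is smooth over $\PP^1$. By Ehresmann's theorem, the $F_t$ form a locally trivial fibration away from the critical values, and in particular near $0$ and $\infty$. The same holds in families, and we use this without further comment.

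Let $q$ be an indeterminate and put $\Lambda=\QQ(q)$. Let $\Lcal$ be the pullback by $\f$ of the rank one $\Lambda$-local system on $\CC^*$ with monodromy $q$. We set
\[
 H=H_n(U,\Lcal).
\]
In a family of marked varieties, $\Lcal$ is defined on the total space of the family of complements $U$. So the spaces $H$ form a local system on the base.

If $A$ is a circle centered at $0$ that contains no critical value, then
\begin{equation}\label{eq:wang}
 H_i(\f^{-1}A,\Lcal)=0\quad\text{for all $i$.}
\end{equation}
Indeed, the maps in the Wang sequence have the form $qT-1$ with $T$ defined over $\QQ$, and so they are invertible.

\begin{definition}
A \emph{degeneration} consists of a family of marked varieties over a smooth connected affine curve $C$ and a point $o$ at infinity of $C$, such that the critical values are meromorphic functions near $o$. We let $z\in\CC(C)$ be a local parameter at $o$, and we let $E\subset\ZZ$ be the set of orders at $o$ of the critical values. The degeneration is \emph{unbalanced} if $\#E\ge2$.
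\end{definition}

For small $z$, the circles $|t|=|z|^{\e+1/2}$ with $\e\in E$ and $\e\ne\max E$ cut $\CC^*$ into closed regions $A_\e(z)$, indexed by $E$. The region $A_\e(z)$ contains exactly the critical values of order $\e$. By \eqref{eq:wang} and Mayer--Vietoris,
\begin{equation}\label{eq:decomp}
 H=\bigoplus_{\e\in E}H_\e,\qquad H_\e=H_n\bigl(\f^{-1}A_\e(z),\Lcal\bigr),
\end{equation}
as local systems on a punctured disk about $o$. We call the critical values of order $\max E$ \emph{inner} and the others \emph{outer}. We write $H^\inn$ for $H_{\max E}$ and $H^\out$ for the sum of the other summands.

\begin{lemma}\label{lem:eigen}
Every eigenvalue of the monodromy of $H_\e$ about $o$ lies in $\Qbar^*q^\e$.
\end{lemma}
\begin{proof}
Put $\psi=\f/z^\e$. The critical values of $\f$ of order $\e$ give critical values of $\psi$ that have limits in $\CC^*$ as $z\to0$. The other critical values of $\psi$ tend to $0$ or $\infty$. Choose an annulus $A=\{1/R\le|t|\le R\}$ containing these limits in its interior. Choose a closed topological disk $Q\subset A$ with smooth boundary that contains the limits in its interior and meets $\partial A$ only at one point $t_0$ of the inner circle.

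For small $z$, the space $\f^{-1}A_\e(z)$ retracts onto $\psi^{-1}A$, which retracts onto the preimage of the union of $Q$ and the inner circle. By \eqref{eq:wang} and excision,
\[
 H_\e\cong H_n(\psi^{-1}Q,\psi^{-1}(t_0);\Lcal).
\]
Since $Q$ is simply connected and $\f=z^\e\psi$, the restriction of $\Lcal$ to the family of spaces $\psi^{-1}Q$ is pulled back from the punctured $z$-disk, where it has monodromy $q^\e$. So the monodromy of $H_\e$ is $q^\e$ times a matrix with rational entries.
\end{proof}

\section{The decomposition does not extend}\label{sec:global}

\begin{proposition}\label{prop:nosplit}
For an unbalanced degeneration with $V\ne0$, no subgroup of finite index in $\pi_1(C)$ preserves $H^\inn$.
\end{proposition}

We begin with two lemmas about a single fiber, with $z$ small. Let $|t|=r$ be the circle separating the inner and outer critical values.

For each inner critical value $c$, choose a piecewise smooth Jordan curve $\lambda_c$ through $0$ in the disk $|t|<r$. We require that it avoid the critical values, enclose $c$ and no other critical value, and consist of two radial segments near $0$. For each outer $c$, choose a similar curve $\lambda_c$ through $\infty$ in $|t|>r$, using the coordinate $1/t$. Also choose a simple path from $0$ to $\infty$. We arrange that this path and the closed disks enclosed by the curves meet one another only at $0$ and $\infty$. The path identifies $H_{n-1}(F_0,\QQ)$ with $H_{n-1}(F_\infty,\QQ)$. Let $T_c$ be the monodromy along $\lambda_c$ on this space.

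\begin{lemma}\label{lem:lefschetz}
There are an inner $c$ and an outer $c'$ such that
\[
 (T_{c'}-1)(T_c-1)\ne0 .
\]
\end{lemma}
\begin{proof}
Perturb the pencil slightly to a Lefschetz pencil. Each critical point splits into nodes, whose vanishing cycles span the homology of its Milnor fiber. Let $V_c\subset V$ be the span of the vanishing cycles that arise in this way from the critical points over $c$. We use the following classical facts~\cite{La}. The vanishing cycles span $V$. Their Picard--Lefschetz transformations generate the monodromy group, under which they are all conjugate up to sign. The intersection form on $V$ is nondegenerate.

The vanishing cycles avoid $B$, so the image of the equivariant map $H_{n-1}(F_0)\to H_{n-1}(X_0)$ contains $V$. It therefore suffices to prove the assertion for the action on $V$.

By the local invariant cycle theorem~\cite[6.2.9]{BBD}, a $T_c$-invariant cohomology class comes from the singular fiber $X_c$, so it vanishes on $V_c$. Conversely, $T_c$ fixes $V_c^\perp$ by the Picard--Lefschetz formula. Thus the kernel of $T_c-1$ on $V$ is $V_c^\perp$. Since $T_c$ is an isometry, its image is $V_c$.

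Suppose the lemma is false. Then $V_c\perp V_{c'}$ for all inner $c$ and outer $c'$. The sum of the inner $V_c$ is therefore stable under all of the Picard--Lefschetz transformations. It contains a vanishing cycle, so it equals $V$. The same is true of the sum of the outer $V_{c'}$. Hence the intersection form on $V$ is zero, contradicting $V\ne0$.
\end{proof}

Let $s\in\CC$ be such that $e^{2\pi is}$ is transcendental. We embed $\Lambda$ in $\CC$ by $q\mapsto e^{2\pi is}$ and put $H(s)=H\otimes_\Lambda\CC$. A twisted chain is now a chain together with a branch of $\f^s$. Since $U$ is affine, the integrals $\int_\Gamma\f^s\omega$ give a perfect pairing of $H(s)$ with the algebraic de Rham group
\[
 H^n\bigl(\Omega^\bullet(U),\,d+s\,\dlog\f\wedge{}\bigr);
\]
see~\cite[II.6]{De}.

Let $c$ be inner and let $a\in H_{n-1}(F_0,\QQ)$. Transport $a$ along the part of $\lambda_c$ outside a small circle $|t|=\rho$. The resulting twisted chain has two boundary terms. Transporting either of them around the small circle multiplies it by $q$. So we can close up the chain by adding $\pm(q-1)^{-1}$ times these two transports. This defines a class $\Gamma(c,a)\in H^\inn$ that does not depend on $\rho$. For outer $c$, the same construction at $\infty$ gives $\Gamma(c,a)\in H^\out$.

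For $\omega\in\Omega^n(U)$, put
\[
 I_{\omega,a}(t)=\int_{a(t)}\frac{\omega}{\dlog\f},
\]
where $a(t)$ is the transport of $a$ to $F_t$. This function continues analytically along every path in $\CC^*$ that avoids the critical values. Each branch is meromorphic at $0$ and $\infty$, because the fibration is trivial there and $\omega$ has poles of finite order along $X_0$ and $X_\infty$. For a polynomial $\eta(\sigma)=\sum_j\sigma^j\omega_j$ with coefficients in $\Omega^n(U)$, put
\[
 I_{\eta,a}=\sum_j\Bigl(-t\frac{d}{dt}\Bigr)^jI_{\omega_j,a}.
\]
Shrinking the small circle and integrating by parts, we find that
\begin{equation}\label{eq:mellin}
 \int_{\Gamma(c,a)}\f^s\eta(s)=\int_{\lambda_c}t^sI_{\eta,a}(t)\,\frac{dt}{t}.
\end{equation}
This holds in a half-plane $\Re s\gg0$ if $c$ is inner, and in a half-plane $\Re s\ll0$ if $c$ is outer.

\begin{lemma}\label{lem:moments}
If \eqref{eq:mellin} vanishes for all but countably many $s$ in such a half-plane, then $I_{\eta,(T_c-1)a}$ is identically zero.
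\end{lemma}
\begin{proof}
By symmetry we may assume that $c$ is inner. The right side of \eqref{eq:mellin} is continuous in $s$, so it vanishes at all large integers. For a large integer $m$, the function $h=t^mI_{\eta,a}$, continued along $\lambda_c$, is thus continuous on $\lambda_c$ and satisfies $\int_{\lambda_c}t^jh\,dt=0$ for all $j\ge0$. Hence its Cauchy integral vanishes outside $\lambda_c$. By the jump formula, the Cauchy integral inside $\lambda_c$ is a holomorphic function that agrees with $h$ near each point of $\lambda_c\setminus\{0\}$.

Near $0$, the inside of $\lambda_c$ is a sector. Along one edge our function equals $t^mI_{\eta,a}$, and along the other it equals $t^mI_{\eta,T_ca}$. Both are meromorphic germs at $0$, so they coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:nosplit}}]
Suppose that such a subgroup exists. Replacing $C$ by a finite \'etale cover and $o$ by a point above it, we may assume that $H^\inn$ extends to a local subsystem of $H$ on $C$.

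\emph{Step 1: The equations of $H^\inn$ depend polynomially on $s$.}
Choose a countable algebraically closed field $k\subset\CC$ over which the family, $o$ and $z$ are defined. We also require that $k$ contain $(\log\alpha)/2\pi i$ for each eigenvalue $\alpha q^\e$ in Lemma~\ref{lem:eigen}. Call $s$ \emph{admissible} if $s\notin k$ and $e^{2\pi is}\notin\Qbar$. This excludes only countably many numbers.

For admissible $s$, let $\Hcal_s$ be the $n$th relative de Rham cohomology of the family of complements $U$, with differential $d+s\,\dlog\f$. It is an algebraic vector bundle on $C$ with a regular singular connection, and it is dual to the local system $H(s)$ \cite[II.6--7]{De}. The annihilator $\Ncal_s\subset\Hcal_s$ of $H^\inn$ is a horizontal analytic subbundle. By regularity, it is algebraic.

The connection $\Hcal_s\otimes\CC(\!(z)\!)$ decomposes canonically according to its exponents in $\CC/\ZZ$. By Lemma~\ref{lem:eigen}, the part dual to $H_\e$ has exponents in $\e s+k$. These cosets are distinct. So $\Ncal_s\otimes\CC(\!(z)\!)$ is the sum of the parts whose exponents are not in $(\max E)s+k$. This description is purely algebraic, and it determines $\Ncal_s$. Therefore, if $\tau\in\Aut(\CC/k)$ and both $s$ and $\tau(s)$ are admissible, then the natural semilinear map $\Hcal_s\to\Hcal_{\tau(s)}$ takes $\Ncal_s$ to $\Ncal_{\tau(s)}$.

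Fix one admissible $s$. Applying this to the automorphisms that fix $s$, we see that $\Ncal_s$ is defined over $k(s)$. After clearing denominators, we obtain polynomials $\eta_1(\sigma),\dots,\eta_l(\sigma)$, whose coefficients are relative $n$-forms defined over $k$, such that the classes of the $\eta_i(s)$ are sections of $\Ncal_s$ that span it at all but finitely many points of $C$.

Choose a point of $C(k)$ close to $o$ at which they span. The group $\Aut(\CC/k)$ fixes this point and acts transitively on $\CC\setminus k$. Hence on the fiber over this point,
\begin{equation}\label{eq:equations}
 H^\inn\otimes\CC=\Bigl\{\Gamma\in H(s):\int_\Gamma\f^s\eta_i(s)=0\text{ for all $i$}\Bigr\}
\end{equation}
for \emph{every} admissible $s$. We work on this fiber from now on.

\emph{Step 2: The contradiction.}
By Lemma~\ref{lem:lefschetz}, there are an inner $c$, an outer $c'$ and a class $a$ such that $b=(T_c-1)a$ satisfies
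\begin{equation}\label{eq:b}
 (T_{c'}-1)b\ne0.
\end{equation}
Since $\Gamma(c,a)\in H^\inn$, it follows from \eqref{eq:equations} and Lemma~\ref{lem:moments} that $I_{\eta_i,b}=0$ for all $i$. These functions remain zero when continued to $\infty$ and then along $\lambda_{c'}$. By \eqref{eq:mellin} and \eqref{eq:equations}, we have $\Gamma(c',b)\in H^\inn$. But $\Gamma(c',b)\in H^\out$ by construction, so $\Gamma(c',b)=0$.

We now apply Lemma~\ref{lem:moments} to $c'$ and $b$, with $\eta$ equal to an arbitrary form $\omega\in\Omega^n(U)$. It gives $I_{\omega,(T_{c'}-1)b}=0$. For $t\in\CC^*$ not a critical value, $F_t$ is smooth and affine, and every regular $(n-1)$-form on it has the form $\omega/\dlog\f$. These forms span $H^{n-1}(F_t,\CC)$ by the algebraic de Rham theorem. So $(T_{c'}-1)b=0$, contrary to \eqref{eq:b}.
\end{proof}

\section{Points do not approach a divisor that splits}\label{sec:subspace}

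We use absolute logarithmic heights, and we write $m_S(D,x)$ for the sum over $v\in S$ of the local heights of $x$ with respect to a divisor $D$. We normalize it so that it is unchanged when $K$ is enlarged and $S$ is replaced by the set of places above it.

We need the Subspace Theorem in the following form \cite[Chapter~7]{BG}. Take a very ample divisor $A$ on a projective variety over a number field, with $h^0(A)=\ell$, and finitely many bases $\mathcal B_j$ of $H^0(A)$. Then all rational points $x$ outside a proper closed subset satisfy
\begin{equation}\label{eq:schmidt}
 \sum_{v\in S}\max_j\sum_{u\in\mathcal B_j}\lambda_{\operatorname{div}(u),v}(x)\le(\ell+1)h_A(x)+O(1),
\end{equation}
where $\lambda_{D,v}$ denotes a local height function.

\begin{proposition}\label{prop:subspace}
Let $W/K$ be a smooth projective variety, and let $W^\circ$ be the complement of a simple normal crossing divisor. Let $D$ be a geometrically irreducible component of this divisor, and let $\Sigma\subset W^\circ(K)$. Suppose that for every $M$ there are a finite extension $L/K$ and a geometrically connected finite \'etale Galois cover of $W^\circ_L$ such that:
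\begin{itemize}
\item every point of $\Sigma$ lifts to an $L$-point of the cover;
\item a small loop around $D$ has at least $M$ conjugates in the Galois group.
\end{itemize}
Then for every ample $A$ and every $\delta>0$, we have
\[
 m_S(D,x)\le\delta h_A(x)+O(1)
\]
for all $x\in\Sigma$ outside a proper closed subset of $W$.
\end{proposition}
\begin{proof}
We may assume that $A$ and $A+D$ are very ample. Let $r=\dim W$. Choose an integer $T\ge4/\delta$, and then choose
\[
 M>2rT(1+T)^{r-1}(A^{r-1}\cdot D)/A^r .
\]
Let $\pi:\hat W\to W$ be the normalization of $W$ in the corresponding cover.

Each geometric component of $\pi^{-1}D$ determines one conjugate of the loop, and every conjugate occurs. So there are at least $M$ components. They are disjoint. Indeed, locally in the complex topology, each connected piece of the cover is dominated by a cover obtained by extracting roots of the boundary coordinates, and there the preimage of the smooth divisor $D$ is irreducible. After enlarging $L$, we can therefore write
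\[
 \pi^*D=E_1+\dots+E_{M'},\qquad M'\ge M,
\]
where the $E_j$ are effective Cartier divisors with disjoint supports, permuted transitively by the Galois group.

Disjointness gives $\Ocal(E_j)|_{E_j}\cong\pi^*\Ocal(D)|_{E_j}$. So for $0\le i<Tm$ we have
\begin{align*}
 h^0(E_j,m\pi^*A-iE_j)
 &=\frac1{M'}\,h^0\bigl(\pi^*D,\pi^*(mA-iD)\bigr)\\
 &\le\frac1M\,h^0\bigl(\pi^*D,(1+T)m\,\pi^*A\bigr).
\end{align*}
For the inequality, we multiply by powers of general sections of $A+D$ and $A$. Summing over $i$, we find that the codimension of $H^0(m\pi^*A-TmE_j)$ in $H^0(m\pi^*A)$ is at most
\[
 \bigl(1+o(1)\bigr)\frac{Tm}{M}\cdot\deg\pi\cdot(A^{r-1}\cdot D)\frac{\bigl((1+T)m\bigr)^{r-1}}{(r-1)!}.
\]
On the other hand, $\ell:=h^0(m\pi^*A)$ is asymptotic to $\deg\pi\cdot A^rm^r/r!$. By the choice of $M$, we can fix $m$ such that $m\pi^*A$ is very ample and the codimension is at most $\ell/2$.

For each $j$, choose a basis $\mathcal B_j$ of $H^0(m\pi^*A)$ in which at least half of the sections vanish on $TmE_j$. Since the $E_j$ are disjoint, at every place $v$ of $L$ we have $\lambda_{\pi^*D,v}=\max_j\lambda_{E_j,v}+O(1)$. Applying \eqref{eq:schmidt} over $L$ to the lifts of the points of $\Sigma$, we obtain
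\[
 \tfrac12\ell\,Tm\cdot m_S(D,x)\le(\ell+1)m\,h_A(x)+O(1)
\]
outside a proper closed subset. Since $2(\ell+1)/(\ell T)\le\delta$, this completes the proof.
\end{proof}

\section{There are finitely many sets of critical values}\label{sec:values}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(a)}]
Let $\mathcal M$ be the open subscheme of the Hilbert scheme of $\PP^N_\ZZ$ that parametrizes smooth geometrically connected subschemes with Hilbert polynomial $P$, transversal to $\{x_0=0\}$, to $\{x_1=0\}$, and to their intersection. Every member of $\Gcal_{N,P}(K,S)$ is represented by a point of $\mathcal M(R_S)$. We treat the finitely many connected components of $\mathcal M$ separately.

\emph{Step 1: The critical value map.}
On the universal family, $\dlog\f$ is a section of the rank $n$ bundle of relative differentials with logarithmic poles along $X_0+X_\infty$. Its residues are $\pm1$, so its zero scheme does not meet $X_0\cup X_\infty$. The zero scheme is thus proper and affine over $\mathcal M$, hence finite. It is also flat, since it is locally defined by $n$ equations in a smooth scheme of relative dimension $n$. The function $\f$ is a unit on it. So its characteristic polynomial
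\[
 t^\mu+a_1t^{\mu-1}+\dots+a_\mu
\]
has coefficients that are regular on $\mathcal M$, and $a_\mu$ is a unit. The roots are the critical values. We may assume that $\mu\ge2$, and we define
\[
 \kappa=(a_i^\mu/a_\mu^i)_{1\le i<\mu}:\mathcal M\longrightarrow\mathbb A^{\mu-1}.
\]
If we scale $\f$ so that $a_\mu=1$, then each value of $\kappa$ allows only finitely many characteristic polynomials. So it suffices to show that $\kappa(\Sigma)$ is finite, where $\Sigma\subset\mathcal M(R_S)$ is the set of points with $V\ne0$.

Suppose that it is infinite. Then $\kappa$ is nonconstant on some irreducible component of the Zariski closure of $\Sigma$ in $\mathcal M_K$. Let $Z$ be the normalization of this component. The points of $\Sigma$ give a Zariski dense set of $S$-integral points on a model of $Z$. In particular, $Z$ is geometrically irreducible, and $V\ne0$ at every point of $Z(\CC)$.

Let $W$ be a smooth projective variety whose function field is the algebraic closure of $K(\kappa)$ in $K(Z)$. We may choose $W$ and dense open sets $W^\circ\subset W$ and $Z^\circ\subset Z$ with the following properties.
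\begin{itemize}
\item The map $\kappa$ induces a generically finite morphism $W\to\PP^{\mu-1}$. We write $D_\infty$ for the pullback of the hyperplane at infinity.
\item The complement of $W^\circ$ is a simple normal crossing divisor containing the support of $D_\infty$.
\item The map $Z^\circ(\CC)\to W^\circ(\CC)$ is a locally trivial fibration with connected fibers \cite[5.1]{Ve}.
\end{itemize}
We enlarge $K$ so that the boundary components are geometrically irreducible. Our integral points in $Z^\circ$ map to a Zariski dense subset $\Sigma'\subset W^\circ(K)$.

\emph{Step 2: A representation of $\pi_1(W^\circ)$.}
Let $\Phi$ be the fiber of $Z^\circ\to W^\circ$ through the base point. There is an exact sequence of topological fundamental groups
\[
 \pi_1(\Phi)\longrightarrow\pi_1(Z^\circ)\longrightarrow\pi_1(W^\circ)\longrightarrow1 .
\]
Let $\Acal\subset\End_\Lambda(H)$ be the algebra of endomorphisms that commute with $\pi_1(\Phi)$. The group $\pi_1(Z^\circ)$ acts on $\Acal$ by conjugation; let $G\subset\GL(\Acal)$ be its image. The action factors through $\pi_1(W^\circ)$. It also factors through $\pi_1(Z)$, because $H$ is a local system on all of $Z$, and $\pi_1(Z^\circ)\to\pi_1(Z)$ is surjective by normality.

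\emph{Step 3: A loop around any component $D$ of $D_\infty$ has infinitely many conjugates in $G$.}
Take a curve in $W$ that meets $D$ transversally at a general point, and take a smooth affine curve $C\to Z^\circ$ dominating it. Let $o$ be a point at infinity of $C$ above the chosen point of $D$. After a finite base change, this is a degeneration. It is unbalanced, since some coordinate of $\kappa$ has a pole at $o$. We put the base point on a small loop $\gamma$ about $o$. The image of $\gamma$ in $\pi_1(W^\circ)$ is a positive power of a loop around $D$. So it suffices to show that $\gamma$ has infinitely many conjugates in $G$.

Let $\Theta\in\End(H)$ act as multiplication by $\e$ on the summand $H_\e$ of \eqref{eq:decomp}. We claim that $\Theta\in\Acal$. On $\Phi$, the absolute values of the critical values, divided by $|a_\mu|^{1/\mu}$, vary continuously in a finite set, so they are constant. If we scale the circles defining \eqref{eq:decomp} in proportion to $|a_\mu|^{1/\mu}$, then they avoid the critical values over all of $\Phi$. So each $H_\e$ is stable under $\pi_1(\Phi)$, which proves the claim.

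By Lemma~\ref{lem:eigen}, the eigenvalues of $\Ad\gamma$ on $\Hom(H_\e,H_{\e'})$ lie in $\Qbar^*q^{\e'-\e}$, while $\ad\Theta$ acts there as $\e'-\e$. Hence $\ad\Theta$ is a scalar on each generalized eigenspace of $\Ad\gamma$.

Suppose that $\gamma$ has finitely many conjugates in $G$. Then for all $g$ in a subgroup of finite index in $\pi_1(Z^\circ)$, the operator $\Ad g$ on $\Acal$ commutes with $\Ad\gamma$, and therefore with $\ad\Theta$. This says that
\[
 g\Theta g^{-1}-\Theta\quad\text{lies in the center of $\Acal$.}
\]
In particular, $g\Theta g^{-1}$ commutes with $\Theta$. So their difference is diagonalizable, with eigenvalues in the finite set $E-E$. A commutative algebra of finite dimension has finitely many idempotents, and hence only finitely many such elements. Thus $\Theta$ has a finite orbit under $\pi_1(Z^\circ)$. It follows that a subgroup of finite index in $\pi_1(C)$ commutes with $\Theta$, and so preserves $H^\inn$. This contradicts Proposition~\ref{prop:nosplit}.

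\emph{Step 4: Heights.}
The group $G$ is finitely generated and linear, so it is residually finite by Malcev's theorem. Given $D$ and $M$, it therefore has a finite quotient in which the loop around $D$ has at least $M$ conjugates. By Step~2, this quotient defines connected finite \'etale covers of $W^\circ$ and of $Z$ that have the same pullback to $Z^\circ$. All of these are defined over a number field. By the Chevalley--Weil theorem, our integral points of $Z$ lift to the cover of $Z$ over a single number field. So the points of $\Sigma'$ lift to the cover of $W^\circ$ over that field.

Thus Proposition~\ref{prop:subspace} applies to every component of $D_\infty$. For $x\in\Sigma'$, the coordinates of $\kappa(x)$ are $S$-integers. So for $A$ ample and any $\delta>0$, we have
\[
 h_{D_\infty}(x)=m_S(D_\infty,x)+O(1)\le\delta h_A(x)+O(1)
\]
for $x\in\Sigma'$ outside a proper closed subset. But $D_\infty$ is big, so there is a $\delta_0>0$ such that $h_{D_\infty}\ge\delta_0h_A-O(1)$ outside a proper closed subset. Taking $\delta<\delta_0$ and using Northcott's theorem, we see that $\Sigma'$ is not Zariski dense in the positive dimensional variety $W$. This contradiction proves Theorem~\ref{thm:main}(a).
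\end{proof}

\section{Pencils with simple critical points are rigid}\label{sec:rigid}

We will use the following property of simple singularities.

\begin{lemma}\label{lem:simple}
Let $\f_z$ be a holomorphic family of functions, and let $p$ be a simple critical point of $\f_0$. Suppose that for small $z$, all critical points of $\f_z$ near $p$ have critical value $\f_0(p)$. Then $\partial/\partial z$ lifts, near $(p,0)$, to a holomorphic vector field that annihilates $\f$.
\end{lemma}
\begin{proof}
Up to a change of coordinates depending on $z$, the family is pulled back from the miniversal unfolding of $\f_0$ at $p$. For a simple singularity, the map that sends a parameter of this unfolding to its multiset of critical values is finite~\cite{Lo}. So the classifying map is constant and the family is trivial.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $(Y,X_0,X_\infty)$ be a complex marked variety with $\omega_Y(2)$ ample. Put $X=X_0+X_\infty$, and let $\Kcal$ be the kernel of
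\[
 \dlog\f:T_Y(-\log X)\longrightarrow\Ocal_Y .
\]
Then $H^1(Y,\Kcal)=0$.
\end{lemma}
\begin{proof}
The section $\dlog\f$ has isolated zeros, so its Koszul complex gives a resolution
\[
 0\to\textstyle\bigwedge^nT_Y(-\log X)\to\dots\to\bigwedge^2T_Y(-\log X)\to\Kcal\to0.
\]
It therefore suffices to show, for $2\le p\le n$, that $H^{p-1}$ vanishes for
\[
 \textstyle\bigwedge^pT_Y(-\log X)\cong\Omega_Y^{n-p}(\log X)\otimes\omega_Y(2)^{-1}.
\]
The logarithmic Akizuki--Nakano theorem \cite[\S6]{EV} says that $H^j(Y,\Omega^i_Y(\log X)\otimes A^{-1})=0$ for $A$ ample and $i+j<n$. Here $i+j=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(b)}]
Since $\omega_Y(1)$ is globally generated, $\omega_Y(2)$ is very ample. Also, there is an $n$-form with a simple pole along $X_0$ and nonzero residue. The residue is a nonzero class in $H^{n-1}(X_0,\CC)$ that is killed by the Gysin map, so $V\ne0$. By the proof of~(a), we may restrict attention to a set $\Sigma\subset\mathcal M(R_S)$ of triples that satisfy the hypotheses of~(b) and on which $\kappa$ is constant.

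We first show that $\Sigma$ meets finitely many $\Kbar$-isomorphism classes. Let $Z$ be a dense open subset of an irreducible component of the Zariski closure of $\Sigma$. We take $Z$ so small that it is smooth and that the spaces $H^1(Y,T_Y(-\log X))$ form a vector bundle on it, compatibly with base change.

Take a holomorphic disk in $Z(\CC)$ with coordinate $z$, centered at a point of $\Sigma$. We rescale $\f$ by a holomorphic function of $z$ so that $a_\mu=1$. Then the critical values are constant. Locally on the total space, $\partial/\partial z$ has a lift that is tangent to $X_0$ and $X_\infty$ and is annihilated by $\dlog\f$. Near a critical point this follows from Lemma~\ref{lem:simple}, and elsewhere it holds because the relative logarithmic form $\dlog\f$ does not vanish. The differences of these lifts are sections of $\Kcal$. By Lemma~\ref{lem:koszul}, the Kodaira--Spencer class is zero.

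So the Kodaira--Spencer map vanishes at the Zariski dense set $\Sigma\cap Z$, and hence on all of $Z$. Local vector fields on $Z$ then lift to the family of triples, and their flows show that all fibers over $Z$ are isomorphic. Noetherian induction gives finitely many isomorphism classes over $\CC$, and therefore over $\Kbar$.

It remains to count twists. The geometric automorphism group $G$ of a triple is a linear algebraic group, because it preserves the very ample bundle $\omega_Y(X)$. It acts faithfully on $H^0(Y,\omega_Y(X))\subset H^n(U,\CC)$, and hence on the lattice $\Xi=H^n(U,\ZZ)/\text{torsion}$. So $G$ is finite, and by Minkowski's lemma it acts faithfully on $\Xi/3\Xi$.

By comparison with \'etale cohomology, $\Xi/3\Xi$ is a Galois module. It has bounded order, and by good reduction of the pair $(Y,X)$ it is unramified outside $S$ and the primes above $3$. By the Hermite--Minkowski theorem, there is one finite Galois extension $L/K$ over which all of these modules are trivial. Let $\iota$ be a $\Kbar$-isomorphism between two of our triples. For every $\tau\in\operatorname{Gal}(\Kbar/L)$, the automorphism $\iota^{-1}\circ\tau(\iota)$ acts trivially on $\Xi/3\Xi$, so it is the identity. Thus $\iota$ is defined over $L$. Since $H^1(\operatorname{Gal}(L/K),G)$ is finite, the theorem follows.
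\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:ab}}]
Enlarge $S$ so that $ab$ is a unit. Let $Y$ be the generic fiber, and let $Y'\subset\PP^{N+2}$ be the cover of $Y$ defined by $u^a=F$ and $w^b=G$. Marked with $\{u=0\}$ and $\{w=0\}$, it is a marked variety with good reduction outside $S$, and its Hilbert polynomial is determined by $P$, $a$ and $b$. The cover is \'etale away from the two divisors, and $(u/w)^{ab}=F^b/G^a$. So the critical points of these two functions correspond and have the same types.

The bundle $\omega_{Y'}(1)$ is the pullback of $\omega_Y(a+b-1)$. This is globally generated, by Kodaira vanishing and Castelnuovo--Mumford regularity, because $a+b-1\ge n+1$. In particular $V\ne0$ for $Y'$, and Theorem~\ref{thm:main} applies. Finally, $Y$ with its two divisors is the quotient of the marked variety $Y'$ by one of the finitely many subgroups of its automorphism group.
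\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:poly}}]
Enlarge $S$ so that $d$ is a unit, and let $F(y_0,\dots,y_n)$ be the homogenization of $f$. The hypersurface $u^d=F$, marked with $\{u=0\}$ and $\{y_0=0\}$, has good reduction outside $S$, and $\f^d=f$. Its vanishing homology is the primitive middle homology of a smooth hypersurface of degree $d\ge3$, which is nonzero. So Theorem~\ref{thm:main}(a) gives the first assertion.

Now scale the polynomials having simple critical points so that their critical values lie in one finite set. Let $Z$ be a component of their Zariski closure in the space of polynomials with smooth leading form. Let $f$ be one of them that is a smooth point of $Z$, and let $\dot f$ be a tangent vector to $Z$ at $f$. By Lemma~\ref{lem:simple}, $\dot f$ lies in the ideal $(\partial_1f,\dots,\partial_nf)$ locally at each critical point, and hence globally. The leading forms of the $\partial_if$ are a regular sequence, so $\dot f=\sum l_i\,\partial_if$ with $\deg l_i\le1$.

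Thus at a dense set of points, $Z$ is tangent to the orbits of the affine group. By generic smoothness, the variety swept out by $Z$ under this group contains a dense orbit. So a dense open subset of $Z$ lies in one orbit, and we conclude by Noetherian induction.
\end{proof}

\section{Possible extensions}\label{sec:general}

We expect Theorem~\ref{thm:main}(b) to remain true without the condition on the critical points, but this cannot be detected from the critical values alone. Let $F(x_2,\dots,x_{n+1})$ be a smooth form of degree $d\ge n+1$, and consider
\[
 Y:\quad x_0^d+x_1^d+F(x_2,\dots,x_{n+1})=0 .
\]
The critical values are the $d$th roots of $-1$, whatever $F$ may be, and the singular members of the pencil are cones over $B=\{F=0\}$. If $d$ is a unit, then the marked variety has good reduction whenever $F$ does. So removing the condition would prove the Shafarevich conjecture of~\cite{JL} for these hypersurfaces $B$.

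This example uses the fact that the two divisors have degree one.

\begin{question}
In Corollary~\ref{cor:ab}, suppose that $a$ and $b$ are both large. Is every family with constant critical values isotrivial?
\end{question}

By Theorem~\ref{thm:main}(a), a positive answer to this geometric question would remove the exceptional set for such $a$ and $b$.

Finally, our proof gives no height bound, since it uses the Subspace Theorem. For polynomials in one variable, effective bounds go back to Gy\H ory~\cite{Gy}. It would be interesting to make Corollary~\ref{cor:poly} effective for $n\ge2$.

\begin{thebibliography}{99}

\bibitem{AM} N. Achenjang and J. Morrow, \emph{Integral points on varieties with infinite \'etale fundamental group}, arXiv:2212.06210.

\bibitem{An} Y. Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996).

\bibitem{AGV} V. Arnold, S. Gusein-Zade and A. Varchenko, \emph{Singularities of differentiable maps}, vol.~II, Birkh\"auser, 1988.

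\bibitem{Au} P. Autissier, \emph{G\'eom\'etries, points entiers et courbes enti\`eres}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BM} B. Birch and J. Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. \textbf{24} (1972).

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{A subspace theorem approach to integral points on curves}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002).

\bibitem{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{ELV} J. Ellenberg, B. Lawrence and A. Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}, arXiv:2109.01043.

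\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem{Gy} K. Gy\H ory, \emph{Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e}, Acta Arith. \textbf{23} (1973).

\bibitem{JL} A. Javanpeykar and D. Loughran, \emph{Complete intersections: moduli, Torelli, and good reduction}, Math. Ann. \textbf{368} (2017).

\bibitem{KM1} T. Kr\"amer and M. Maculan, \emph{Arithmetic finiteness of very irregular varieties}, arXiv:2310.08485.

\bibitem{KM2} T. Kr\"amer and M. Maculan, \emph{The Shafarevich conjecture for varieties with globally generated cotangent}, arXiv:2503.20570.

\bibitem{La} K. Lamotke, \emph{The topology of complex projective varieties after S. Lefschetz}, Topology \textbf{20} (1981).

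\bibitem{LS} B. Lawrence and W. Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, arXiv:2004.09046.

\bibitem{LV} B. Lawrence and A. Venkatesh, \emph{Diophantine problems and $p$-adic period mappings}, Invent. Math. \textbf{221} (2020).

\bibitem{Le} A. Levin, \emph{Generalizations of Siegel's and Picard's theorems}, Ann. of Math. \textbf{170} (2009).

\bibitem{LoS} F. Loeser and C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. \textbf{66} (1991).

\bibitem{Lo} E. Looijenga, \emph{The complement of the bifurcation variety of a simple singularity}, Invent. Math. \textbf{23} (1974).

\bibitem{MR} D. McKinnon and M. Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. \textbf{200} (2015).

\bibitem{RV} M. Ru and P. Vojta, \emph{A birational Nevanlinna constant and its consequences}, Amer. J. Math. \textbf{142} (2020).

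\bibitem{ST} L. Szpiro and T. Tucker, \emph{A Shafarevich--Faltings theorem for rational functions}, arXiv:math/0603436.

\bibitem{SW} L. Szpiro and L. West, \emph{A dynamical Shafarevich theorem for rational maps over number fields and function fields}, arXiv:1705.05489.

\bibitem{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976).

\bibitem{WW} C. Wei and L. Wu, \emph{Hyperbolicity for log smooth families with maximal variation}, Int. Math. Res. Not. (2023).

\end{thebibliography}

\end{document}
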